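# Sharp transition rates and the adiabatic threshold for multidimensional diffusions with time periodic drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the passage between the two meta-stable states of a diffusion in $\mathbb R^d$ with small noise intensity $\varepsilon$ and a drift of large period $T$. The drift need not be a gradient, and the stable states and their domains of attraction may move. For exponentially large $T$, Herrmann, Imkeller and Peithmann found the exponential order of the probability that the passage misses a given time window. We determine this probability up to a factor $1+O(\mathrm e^{-c/\varepsilon})$, by comparison with the two-state Markov chain that has the frozen transition rates. Under a hyperbolicity assumption, this chain gives the asymptotic law and mean of the transition time as soon as $\varepsilon T\to\infty$. We compute the first nonadiabatic correction and deduce that this range cannot be enlarged. For gradient drifts we obtain Eyring–Kramers prefactors and a Gumbel limit law.

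## Introduction

Stochastic resonance is the synchronization of noise-induced transitions with a slow periodic input. Its basic model is

$$dX_t=b(t/T,X_t)\,dt+\sqrt\varepsilon\,dW_t,\tag{0.1}$$

where $b(s,x)$ has period one in the phase $s$, and each frozen field $b(s,\cdot)$ has two stable equilibria $x_\pm(s)$. Start near $x_-$ and let $\tau$ be the time of arrival near $x_+$. Write $e(s)$ for the Freidlin–Wentzell cost [9] of this transition in the frozen system, and $\lambda_\varepsilon(s)$ for the reciprocal of its mean duration.

For $T=\mathrm e^{\mu/\varepsilon}$, the transition takes place near the first phase $a_\mu$ at which $e$ falls to the level $\mu$; see Freidlin [8]. Herrmann, Imkeller and Peithmann [11], extending the one-dimensional result [10], proved that for small $h$

$$\varepsilon\log\mathbb P\big(\tau\notin[(a_\mu-h)T,(a_\mu+h)T]\big)\longrightarrow\mu-e(a_\mu-h).\tag{0.2}$$

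They assume that the equilibria and their domains of attraction do not move, and they impose a monotonicity condition on $e$. Logarithmic estimates for other inhomogeneous diffusions are given in [1], and passage times at a fixed period are studied in [3].

The closest result with a prefactor is due to Berglund [2]. For $d=1$, in a model whose phase carries an additional small noise, he proves

$$\mathbb E\tau\sim1/\bar\lambda,\qquad\bar\lambda=\int_0^1\lambda_\varepsilon(s)\,ds,\tag{0.3}$$

when $\mathrm e^{-e_{\min}/\varepsilon}\ll1/T\ll\mathrm e^{-e_{\min}/(4\varepsilon)}$, where $e_{\min}$ is the lowest barrier. He expects that the second condition can be weakened to $\varepsilon T\to\infty$. Frozen rates and their corrections have also been derived formally in the physics literature [13, 15, 16].

We prove the following in every dimension, for general drifts and moving domains of attraction.

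1. For exponentially large $T$, the probability in (0.2) agrees, up to a factor $1+O(\mathrm e^{-c/\varepsilon})$, with that of a chain jumping at rate $\lambda_\varepsilon(t/T)$. Neither monotonicity nor nondegeneracy is needed (Theorem 3.1).
2. Under hyperbolicity, the chain gives the asymptotic law and mean of $\tau$ whenever $\varepsilon T\to\infty$. In particular, (0.3) holds in the whole range anticipated in [2] (Theorem 3.2(a)).
3. The first correction is a factor $\exp(\Gamma/(\varepsilon T))$ with explicit $\Gamma$. Thus (0.3) is false in general when $\varepsilon T$ stays bounded (Theorem 3.2(b) and Example 3.4).

Our phase is deterministic, so the noisy-phase model of [2] is not covered. We evaluate $\lambda_\varepsilon$ explicitly only for gradient drifts. Its evaluation in general is a time homogeneous problem [4], which we do not address.

The proof dates a transition by the last exit from a ball around $x_-$, as in transition path theory [7]. Loss of memory is obtained by coupling, in the tradition of [6, 14]. A process conditioned on a transition acquires an extra drift, described by Föllmer's entropy formula [12]. We show that this drift is concentrated within a time of order one of the last exit. The motion of the phase therefore changes the action only by $O(1/T)$, although the whole transition takes a time that diverges as $\varepsilon\to0$.

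Section 1 collects the estimates for slowly driven diffusions. Section 2 contains the main result, Theorem 2.1, on the rate of departures. Section 3 applies it to transition times and stochastic resonance.

## 1. Estimates for slowly driven diffusions

Throughout, $b$ is locally Lipschitz in $(s,x)$, and for some $\kappa,R_0>0$,

$$\langle x,b(s,x)\rangle\le-\kappa|x|\qquad\text{for }|x|\ge R_0.\tag{1.1}$$

We assume $T\ge\varepsilon^{-2/3}$. All estimates hold for small $\varepsilon$, uniformly in $T$ and in the starting time. They include the frozen equations, which correspond to $T=\infty$ with an arbitrary phase. The ball $B_r(x)$ is closed, $\|\cdot\|$ is the $L^2$ norm in time, and the positive constants $c,C$ may change from line to line. We fix an arbitrarily large $M$ and call a quantity *negligible* if it is $O(\mathrm e^{-M/\varepsilon})$.

By (1.1), the function $f(x)=\exp(\kappa\sqrt{1+|x|^2}/\varepsilon)$ satisfies $\mathcal Lf\le-f+\mathrm e^{C/\varepsilon}$, where $\mathcal L$ is the generator. Hence $\sup_t\mathbb Ef(X_t)\le\mathrm e^{C/\varepsilon}$ for bounded starting points. For large $R$, an exit from $B_R(0)$ during any given interval of length $\mathrm e^{1/\varepsilon}$ thus has negligible probability. When working on such an interval, we discard these exits and modify $b$ far outside $B_R(0)$ so that it is bounded and globally Lipschitz.

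### 1.1. Comparison of rare events

Let $P,P'$ be the laws, on a bounded time interval, of two diffusions with noise $\sqrt\varepsilon\,dW$ and the same starting point. Their drifts $\beta(u,y),\beta'(u,y)$ are assumed to be dominated by a square integrable function of $u$. For an event $F$ with $P(F)>0$, put
$$Q=P(\cdot\mid F),\qquad J=\sqrt{2\varepsilon\log(1/P(F))},$$
and define $J'$ likewise.

Föllmer's theorem [12, Theorem 2] provides an adapted process $p$ and a $Q$-Brownian motion $\widetilde W$ such that the coordinate process satisfies
$$dY=(\beta+p)\,du+\sqrt\varepsilon\,d\widetilde W,\qquad E_Q\|p\|^2=J^2.$$

**Lemma 1.1.** *We have*

$$\varepsilon\log\frac{P'(F)}{P(F)}\ge E_Q\int\Big(\langle\beta'-\beta,p\rangle-\tfrac12|\beta'-\beta|^2\Big)du.\tag{1.2}$$

*If $\|\beta'-\beta\|\le D$ along all paths in $F$, then $|J-J'|\le D$. In particular, $P'(F)\le\mathrm e^{CD/\varepsilon}P(F)+\mathrm e^{-M/\varepsilon}$ for bounded $D$, and $P(F)\ge\frac13$ implies $P'(F)\ge\frac19\mathrm e^{-D^2/\varepsilon}$.*

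*Proof.* The ratio $P'(F)/P(F)$ equals $E_Q[dP'/dP]$. Jensen's inequality and Girsanov's formula give (1.2). By Cauchy–Schwarz, $J'^2\le J^2+2DJ+D^2$, and the roles of $P$ and $P'$ can be exchanged. The two consequences follow, since $J'\le\sqrt{2M}$ whenever $P'(F)>\mathrm e^{-M/\varepsilon}$. ∎

The lemma also compares starting points. If $Y_0=y$, then $Y_u+(1-u)^+(y'-y)$ starts at $y'$ and coincides with $Y$ after time 1. For Lipschitz $\beta$, its drift differs from $\beta$ by at most $C|y-y'|$ on $[0,1]$, and not at all afterwards. So the lemma applies with $D=C|y-y'|$. We call this the *shift argument*.

### 1.2. Bistable drifts

Let $\phi^s_u$ be the flow of $b(s,\cdot)$. The following assumption is in force from now on.

**Assumption 1.2.** There are Lipschitz periodic curves $x_\pm(s)$ of asymptotically stable equilibria of $b(s,\cdot)$. Their domains of attraction $A_\pm(s)$ have a dense union and a common boundary $\chi(s)$.

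The sets $\mathcal A_\pm=\{(s,y):y\in A_\pm(s)\}$ are open, and attraction is uniform on their compact subsets. Indeed, $x_-(s_0)$ has arbitrarily small open neighborhoods that remain trapping for $s$ near $s_0$. Such a neighborhood misses $A_+(s)$, hence misses $\chi(s)$, and so lies in $A_-(s)$. The same holds for $x_+$. Since $\chi(s)$ is approached from both sides, the pairs $(s,y)$ with $|y|\le R$ and $\operatorname{dist}(y,\chi(s))\ge\delta>0$ lie in a compact subset of $\mathcal A_-\cup\mathcal A_+$, phases being taken modulo one.

At phase $s$, a path $\varphi$ has *control* $q=\dot\varphi-b(s,\varphi)$ and *action* $\frac12\|q\|^2$. Let $V^s(y,z)$ be the infimum of the action over paths from $y$ to $z$, and put
$$e(s)=\inf_{z\in\chi(s)}V^s(x_-(s),z)=V^s(x_-(s),x_+(s)).$$
We omit $s$ when it is fixed, and we write $d(y)=\operatorname{dist}(y,A_+)$. On bounded sets,

$$V(x_-,y)\le C_0|y-x_-|^2,\qquad\inf_{z\in\overline{A_+}}V(y,z)\le C\,d(y)^2.\tag{1.3}$$

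For the first bound use a segment traversed in unit time. For the second use the path $\phi_u(z)+(1-u)(y-z)$, $0\le u\le1$, where $z\in\overline{A_+}$ is nearest to $y$.

Fix $\varrho$ with $B_\varrho(x_+(s))\subset A_+(s)$ for all $s$. For small $r$, set
$$B_-(t)=B_r(x_-(t/T)),\qquad B_+(t)=B_\varrho(x_+(t/T)),\qquad\tau=\inf\{t\ge0:X_t\in B_+(t)\}.$$
The function $f$ above bounds the exponential moments of the return times to a fixed large ball by $\mathrm e^{C/\varepsilon}$. From that ball, $B_+$ is hit in unit time with probability at least $\mathrm e^{-C/\varepsilon}$. Repeated trials give, with $C$ independent of $M$,

$$\mathbb E\tau^2\le\mathrm e^{C/\varepsilon}.\tag{1.4}$$

**Lemma 1.3.** *Let $\delta,\vartheta>0$ and $n\ge1$.*

*(a) For each compact $\mathcal K\subset\mathcal A_\pm$ there are $t_1,c$ with the following property. Except with probability $n\mathrm e^{-c/\varepsilon}$, a process started in $\mathcal K$ stays in a fixed compact subset of $\mathcal A_\pm$ for time $n$, and is within $\delta$ of $x_\pm$ during $[t_1,n]$. For starting points close enough to $x_\pm$ one can take $t_1=0$, and every path from such a point that leaves $B_\delta(x_\pm)$ has action at least $c$.*

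*(b) The function $e$ is positive and continuous. For small $r$ there is $t_1$ with the following property. Start in $B_-$ at phase $s$, and let $n\le\sqrt T$. The probability that within time $n$ the process hits $B_+$, or avoids $B_-$ for $t_1$ consecutive time units, is at most $n\exp(-(e(s)-\vartheta)/\varepsilon)$.*

*(c) From any point of $B_R(0)$, the process hits $B_-\cup B_+$ within a bounded time with probability at least $\mathrm e^{-\vartheta/\varepsilon}$.*

*Proof.* (a) By Gronwall's lemma, on a bounded interval $X$ stays within any fixed distance of the frozen flow, except with probability $\mathrm e^{-c/\varepsilon}$. So does every path of sufficiently small action. Choose $r_1$ and a block length such that all frozen orbits started within $r_1$ of $x_\pm$ stay within $\delta/2$ and end the block within $r_1/2$. Iterate, freezing the phase anew in each block. Orbits from $\mathcal K$ come within $r_1/2$ in bounded time.

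(b) Positivity follows from (a), and we may assume $\vartheta<\inf e$. Fix $s_0$ and let
$$G=\{y:V^{s_0}(x_-,y)<e(s_0)-\vartheta/3\}.$$
Its closure is a compact subset of $A_-(s_0)$. The action of paths confined to $\overline G\setminus B_{r/2}(x_-)$ grows at least linearly with their duration [11, Lemma 2.7]. Choose $t_1$ so that duration $t_1$ costs more than $e(s_0)$.

At phases near $s_0$, either behavior in (b) produces a piece of path in $\overline G$ of duration at most $t_1$. This piece either joins $B_{2r}(x_-)$ to $\partial G$, or avoids $B_{r/2}(x_-)$ for time $t_1$. By (1.3), its action at phase $s_0$ is at least $e(s_0)-\vartheta/3-4C_0r^2$. Since the duration is bounded, this bound is stable under small perturbations of the drift.

It follows that $e$ is lower semicontinuous. Upper semicontinuity follows by keeping a path fixed. For the probability estimate, apply the large deviations upper bound on bounded intervals, uniformly in the starting point [11, Propositions 1.1 and 1.8]. Then sum over $O(n)$ intervals and use compactness in $s_0$.

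(c) For every $\delta>0$ there is a compact subset of $\mathcal A_-\cup\mathcal A_+$ whose section at each phase is $\delta$-dense in $B_R(0)$. Combine (a) with the shift argument and take $\delta$ small. ∎

Fix a small $\varrho_1$ with $B_{\varrho_1}(x_-(s))\subset A_-(s)$ for all $s$. Let $c_1\le\min e$ be the constant of Lemma 1.3(a) for leaving this ball from starting points near $x_-$. We always take $r$ so small that $B_-$ consists of such points, $2r<\varrho_1$ and $4C_0r^2\le c_1/2$.

### 1.3. The hyperbolic case

For periods that are not exponentially large, we need a second assumption.

**Assumption 1.4.** The drift is $C^1$, and the eigenvalues of $D_xb(s,x_\pm(s))$ have negative real parts. For each bounded set there are $t_0,\delta_*,c_0>0$ such that, for all $s$ and all $y$ in this set:

(i) $\operatorname{dist}(\phi^s_{t_0}y,\chi(s))\ge4\operatorname{dist}(y,\chi(s))$ whenever $\operatorname{dist}(y,\chi(s))\le\delta_*$;

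(ii) if $y\in\chi(s)$ and $\delta\le\delta_*$, then $B_\delta(y)\cap A_+(s)$ contains a ball of radius $c_0\delta$.

**Remark 1.5.** Conditions (i) and (ii) hold if $b$ is $C^2$ and $\chi(s)$ is the stable manifold of a hyperbolic saddle with one unstable direction, whose two branches lead to $x_\pm(s)$. Near the saddle, straighten the stable manifold. The transverse coordinate then grows exponentially, and its sign determines the domain of attraction. Bounded parts of $\chi(s)$ reach this neighborhood in bounded time, through bi-Lipschitz maps that preserve $\chi(s)$ and $A_\pm(s)$.

Under Assumption 1.4 we take $\varrho_1$ so small that each frozen flow is uniformly contracting on $B_{\varrho_1}(x_-)$ in a suitable Euclidean norm.

**Lemma 1.6.** *Under Assumption 1.4 there are constants $K_0,\bar\delta$ and a time $\ell=C|\log\varepsilon|$ with the following property. Let a diffusion start at $y\in B_R(0)$, with a Lipschitz drift within $\sqrt\varepsilon$ of $b(s,\cdot)$, and let $K_0\sqrt\varepsilon\le\delta\le\bar\delta$.*

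*(a) Suppose $y\in A_\pm$ and $\operatorname{dist}(y,\chi)\ge\delta$. Except with probability $\mathrm e^{-c\delta^2/\varepsilon}\le\frac12$, the process stays in $A_\pm$ until time $\ell$ and is then within $\min(r,\varrho)/2$ of $x_\pm$.*

*(b) Suppose $d(y)\le\delta$. With probability at least $\mathrm e^{-C\delta^2/\varepsilon}$, the process avoids $B_{2r}(x_-)$ until time $\ell$ and is then within $\varrho/2$ of $x_+$.*

*Proof.* (a) During a block of length $t_0$, the process deviates from the flow by at most $C\sqrt\varepsilon(1+\sup|W|)$. Suppose its distance from $\chi$ is $a\in[\delta,\delta_*]$. Except with probability $C\mathrm e^{-ca^2/\varepsilon}$, it stays in $A_\pm$ during the block and the distance at least doubles. After $O(|\log\varepsilon|)$ blocks the distance exceeds $\delta_*$, and the argument of Lemma 1.3(a) applies. Sum the failure probabilities and take $K_0$ large.

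(b) By Assumption 1.4(ii), there is $y'\in A_+$ with $|y-y'|\le C\delta$ and $\operatorname{dist}(y',\chi)\ge\delta$. Apply (a) from $y'$ and then the shift argument. The shifted path stays within $C\bar\delta$ of $A_+$, so it avoids $B_{2r}(x_-)$ if $\bar\delta$ is small. ∎

The next lemma shows that an almost optimal transition spends its action close to the time of departure.

**Lemma 1.7.** *Let Assumption 1.4 hold, and let $\varphi:\mathbb R\to B_{2R}(0)$ have control $q$ at phase $s$. Suppose that:*

- *$\varphi=x_-$ near $-\infty$;*
- *$\varphi\in\overline{A_+}$ and $q=0$ near $+\infty$;*
- *$\varphi$ visits $B_{2r}(x_-)$ during $[0,1]$ and avoids $B_{r/2}(x_-)$ after time $1$.*

*Write $\frac12\|q\|^2=e+\xi$. Then $\xi\ge0$, and for all $v\ge0$,*

$$\int_{|u|\ge v}|q_u|^2du+|\varphi_{-v}-x_-|^2+d(\varphi_v)^2\le C(\mathrm e^{-cv}+\xi).\tag{1.5}$$

*Proof.* Let $I_-(u)$ and $I_+(u)$ be the actions before and after time $u$. Every path from $x_-$ to $\overline{A_+}$ costs at least $e$, so $\xi\ge0$. Replacing either half of $\varphi$ by a path from (1.3) gives
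$$I_-(u)\le C|\varphi_u-x_-|^2+\xi,\qquad I_+(u)\le C\,d(\varphi_u)^2+\xi.$$

There is $t_1\ge t_0$ such that, for $u\ge1$,
$$d(\varphi_u)^2\le\tfrac14d(\varphi_{u+t_0})^2+C\int_u^{u+t_1}|q_w|^2dw.$$
For $d(\varphi_u)\le\delta_*$, this follows from Assumption 1.4(i) and Gronwall's lemma. For $d(\varphi_u)>\delta_*$, the flow enters $B_{r/4}(x_-)$ within a bounded time $t_1$ while $\varphi$ avoids $B_{r/2}(x_-)$, so the integral is bounded below.

Iteration gives $d(\varphi_u)^2\le C\int_u^\infty\mathrm e^{-c(w-u)}|q_w|^2dw$. Hence, for every $m>0$,
$$I_+(u)\le C_1\big(I_+(u)-I_+(u+m)\big)+C_1\mathrm e^{-cm}I_+(u)+\xi.$$
We use the familiar hole-filling device. Choose $m$ with $C_1\mathrm e^{-cm}\le\frac12$. Then
$$I_+(u+m)\le\Big(1-\frac1{2C_1}\Big)I_+(u)+\frac\xi{C_1},$$
which yields the part of (1.5) concerning positive times.

If $\varphi$ leaves $B_{\varrho_1}(x_-)$ before time 0, its action is at least $c_1+e-4C_0r^2$. Then $\xi\ge c_1/2$, and (1.5) is trivial. Otherwise, contraction gives
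$$|\varphi_u-x_-|^2\le C\int_{-\infty}^u\mathrm e^{-c(u-w)}|q_w|^2dw\qquad(u\le0),$$
and the same argument applies to $I_-$. ∎

## 2. Departure times from a domain of attraction

Define the *departure time* and the *frozen rate* by
$$\zeta=\sup\{t<\tau:X_t\in B_-(t)\},\qquad\lambda_\varepsilon(s)=1/\mathbb E^s_{x_-(s)}\tau.$$
Here $\mathbb E^s$ refers to the equation frozen at phase $s$. We treat two cases together.

- **Case I.** $T\ge\mathrm e^{\mu_0/\varepsilon}$ for a fixed $\mu_0>0$. Put $L=\mathrm e^{\gamma/\varepsilon}$, $L_1=2L$ and $\eta=\mathrm e^{-c/\varepsilon}$, with small $\gamma,c>0$.
- **Case II.** Assumption 1.4 holds and $T\ge\varepsilon^{-2/3}$. Put $L=|\log\varepsilon|^4$, $L_1=\varepsilon^{-2}$ and $\eta=\varepsilon^N$, with arbitrary fixed $N\ge2$.

An *instanton* at phase $s$ is a path $\varphi$ on $\mathbb R$ of action $e(s)$ such that $\varphi_u\to x_-$ as $u\to-\infty$, $d(\varphi_u)\to0$ as $u\to\infty$, and
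$$|\varphi_u-x_-|\ge|\varphi_0-x_-|=r\qquad(u\ge0).$$
If it is unique and has control $q$, put

$$\Gamma(s)=\int_{\mathbb R}u\,\langle\partial_sb(s,\varphi_u),q_u\rangle\,du.\tag{2.1}$$

**Theorem 2.1.** *Let $r$, and then $\gamma$, be sufficiently small. Uniformly in $x\in B_-(0)$ and $t\ge L$,*

$$\mathbb P_x(t<\zeta\le t+\varepsilon)=\varepsilon\lambda_\varepsilon(t/T)\,\mathrm e^{\mathcal E}\,\mathbb P_x(\zeta>t)+O(\mathrm e^{-M/\varepsilon}),\tag{2.2}$$

*where the error $\mathcal E$ satisfies the following.*

*(a) In Case I, $\mathcal E=O(\eta)$.*

*(b) In Case II, $\mathcal E=O(1/(\varepsilon T)+\eta)$.*

*(c) In Case II, if the instanton is unique at every phase, then $\Gamma$ is finite and continuous, and*
$$\mathcal E=\frac{\Gamma(t/T)+o(1)}{\varepsilon T}+O(\eta).$$

The proof occupies the rest of this section. We use Lemma 1.3(b) with $\vartheta\le c_1/4$. In Case I we also require $\vartheta\le\mu_0/4$ and $\gamma\le\min(c_1,\mu_0)/10$. In addition, $\gamma$ is smaller than the finitely many exponents supplied below by Lemma 1.3(a).

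### 2.1. Reduction to a local event

Fix $t\ge L$, put $s=t/T$, and center the process:
$$Y_u=X_{t+u}-x_-(s+u/T)+x_-(s).$$
The moving ball $B_-$ becomes the fixed ball $B=B_r(x_-(s))$. We call the image of $B_+$ the *target*. The drift $\beta$ of $Y$ satisfies

$$|\beta(u,y)-b(s,y)|\le C(1+|u|)/T.\tag{2.3}$$

Consider two events, both of which require a visit to $B$ during $(0,\varepsilon]$:

- $F$: there is no further visit to $B$ during $(\varepsilon,L]$.
- $F^\circ$: after time $\varepsilon$, the target is hit before $B$ and before time $L$.

**Lemma 2.2.** *(a) The probability that $X$ avoids $B_-\cup B_+$ during a given interval of length $L_1/2$ is negligible.*

*(b) For any start in $B_R(0)$ before local time $0$,*
$$\mathbb P(F\triangle F^\circ)\le C\eta\,\mathbb P(F^\circ)+O(\mathrm e^{-M/\varepsilon}).$$

*Proof.* In Case I, iterate Lemma 1.3(c) with exponent $\gamma/2$. In Case II, Lemma 1.6 with $\delta=K_0\sqrt\varepsilon$ shows that one of the balls is hit within time $\ell$ with probability at least $c$. Iteration proves (a).

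On $F^\circ\setminus F$, the process returns from the target to $B$ within time $L$. By Lemma 1.3(a), this has conditional probability $O(\eta)$. On $F\setminus F^\circ$, both balls are avoided during $(\varepsilon,L)$. In Case I this is negligible, as in (a).

In Case II, (2.3) allows us to use Lemma 1.6 throughout $[0,L]$. Put $\delta_k=2^{-k}\bar\delta$, and let $n=O(|\log\varepsilon|)$ be the last index with $\delta_n^2\ge\varepsilon|\log\varepsilon|^2$. Let $\sigma_k$ be the first time $u\ge\varepsilon$ with $d(Y_u)\le\delta_k$. For a large constant $m$, let $E_k$ be the event that $B$ is visited during $(0,\varepsilon]$ but not during $(\varepsilon,\sigma_k]$, and that $\sigma_k\le\varepsilon+(k+1)m\ell$. Lemma 1.6(b) gives
$$\mathbb P(E_k)\le\mathrm e^{C\delta_k^2/\varepsilon}\,\mathbb P(F^\circ).$$

On $F\setminus F^\circ$ there are three possibilities.

- $E_0$ fails. By $m$ applications of Lemma 1.6(a), this has probability at most $\mathrm e^{-mc\bar\delta^2/\varepsilon}$, which is negligible.
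- $E_k$ holds and $E_{k+1}$ fails, for some $k<n$. For the same reason, this has probability at most $\mathbb P(E_k)\mathrm e^{-mc\delta_k^2/(4\varepsilon)}$.
- $E_n$ holds and both balls are then avoided for time $L/2$. This has probability at most $\mathbb P(E_n)\mathrm e^{-cL/\ell}$.

For large $m$, each of the last two bounds is at most $\mathrm e^{-|\log\varepsilon|^2}\mathbb P(F^\circ)$. Summing over $k$ proves (b). ∎

Let $g$ be the probability of $F$ when $Y_{-L}=x_-$. Let $g^s$ be the same probability for the frozen equation, and put
$$\theta=\exp(-(e(s)+c_1/2)/\varepsilon).$$

**Lemma 2.3.** *For $x\in B_-(0)$ and $t\ge L$,*

$$\mathbb P_x(t<\zeta\le t+\varepsilon)=\big[(1+O(\eta))g+O(\theta)\big]\mathbb P_x(\zeta>t)+O(\mathrm e^{-M/\varepsilon}).\tag{2.4}$$

*Proof.* Write $Z=\{t<\zeta\le t+\varepsilon\}$.

*Step 1: restarting in $B$.* Let $\sigma$ be the first visit to $B_-$ at or after $(t-L_1)^+$. If $\zeta>t$, then $\sigma<\tau$. By Lemma 2.2(a), also $\sigma\le t-L$, up to a negligible probability. By the strong Markov property, it suffices to consider a start in $B$ at a local time in $[-L_1,-L]$.

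For such a start, $\mathbb P(\zeta>t)=1-O(\eta)$ by Lemma 1.3(a). It remains to show that $\mathbb P(Z)=(1+O(\eta))g+O(\theta)$.

*Step 2: earlier excursions.* Each of $Z,F,F^\circ$ requires a visit to $B$ in $(0,\varepsilon]$, followed either by a hit of the target before time $L$ or by absence from $B$ during $(\varepsilon,L]$. By Lemma 1.3(b), their conditional probabilities given the past at time 0 are at most $L\exp(-(e-\vartheta)/\varepsilon)$. An exit from $B_{\varrho_1}(x_-)$ before time 0 has probability at most $L_1\mathrm e^{-c_1/\varepsilon}$. Paths with such an exit therefore contribute $O(\theta)$.

A displacement of $\varrho_1-r$ during $[0,\varepsilon]$ has negligible probability. On the remaining paths, $F^\circ\subset Z\subset F^\circ\cup F$. Lemma 2.2(b) now gives
$$\mathbb P(Z)=(1+O(\eta))\mathbb P(F)+O(\theta).$$

*Step 3: loss of memory.* Couple $Y$ with a copy $Y'$ started from $x_-$ at time $-L$. As in Step 2, the event that either copy leaves $B_{\varrho_1}(x_-)$ before time $-1$ contributes $O(\theta)$ to the probability of $F$ for either copy.

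In Case II, use the same noise for both copies. If neither leaves, contraction gives $|Y_{-1}-Y'_{-1}|\le C\mathrm e^{-cL}$. By the shift argument, their conditional probabilities of $F$ agree up to a factor $1+O(\eta)$ and a negligible term.

In Case I, take $\delta$ small. Within a bounded time $t_1$, a process started anywhere in $B_{\varrho_1}(x_-)$ is in $B_\delta(x_-)$ with probability $1-o(1)$. Apply the shift argument over one further time unit. A set of endpoints with probability at least $\frac12$ from one starting point then has probability at least $\frac1{10}\mathrm e^{-C\delta^2/\varepsilon}$ from any other. So the two laws at time $t_1+1$ can be coupled with probability at least $\mathrm e^{-\gamma/(2\varepsilon)}$. Repeat this over successive blocks. The probability that both copies stay in the ball and remain uncoupled at time $-1$ is negligible.

In both cases $\mathbb P(F)=(1+O(\eta))g+O(\theta)$, as required. ∎

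### 2.2. The frozen rate

Lemmas 1.3(b) and 2.2(a) give

$$\begin{gathered}\mathbb P_x(\zeta\le L)\le CL\exp(-(e(0)-\vartheta)/\varepsilon),\\ \mathbb P_x(\zeta>t)\le\mathbb P_x(\tau>t)\le\mathbb P_x(\zeta>t-L_1)+O(\mathrm e^{-M/\varepsilon}).\end{gathered}\tag{2.5}$$

Suppose the coefficient of $\mathbb P_x(\zeta>t)$ in (2.4), at $t=L+j\varepsilon$, is $w_j\ge\mathrm e^{-C/\varepsilon}$. Iteration then gives

$$\mathbb P_x(\zeta>L+k\varepsilon)=\mathbb P_x(\zeta>L)\prod_{j<k}(1-w_j)+O(\mathrm e^{(C-M)/\varepsilon}),\tag{2.6}$$

uniformly in $k$. In our applications $C$ does not depend on $M$, so after enlarging $M$ we may regard this remainder as negligible. By (1.4), negligible remainders can also be discarded when we integrate over $t$ to compute $\mathbb E\tau$.

**Proposition 2.4.** *Uniformly in $s$ and $x\in B$,*
$$g^s=(1+O(\eta))\,\varepsilon\lambda_\varepsilon(s),\qquad\mathbb E^s_x\tau=\frac{1+O(\eta)}{\lambda_\varepsilon(s)},\qquad\varepsilon\log\lambda_\varepsilon(s)\to-e(s).$$
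*For $|s-s'|\le L^{-1/2}$,*

$$\Big|\log\frac{\lambda_\varepsilon(s)}{\lambda_\varepsilon(s')}\Big|\le C\sqrt L\,\frac{|s-s'|}\varepsilon+C\eta.\tag{2.7}$$

*In Case II, moreover,*

$$\varepsilon\log g^s\ge-e(s)-C\varepsilon^{1/3}\sqrt L.\tag{2.8}$$

*Proof.* We work with the frozen equation started at $x_-$, and first bound $g^s$ from below.

In Case I, at time $L+1$ the process is close to $x_-$, and has not hit $B_+$, with probability at least $\frac12$. For any $\vartheta'>0$, the large deviations lower bound gives a bounded $t_2$ with
$$\mathbb P(L<\zeta\le L+t_2)\ge\exp(-(e+\vartheta')/\varepsilon).$$
Summing (2.4) over this interval gives $\varepsilon\log g^s\ge-e-o(1)$.

In Case II, take a path $\varphi$ from $x_-$ to $\chi$ of action at most $e+\varepsilon$, with its last visit to $B$ at time 0. Extend it to $\mathbb R$ with zero control. By Lemma 1.7, for $v=C|\log\varepsilon|$ both $|\varphi_{-v}-x_-|$ and $d(\varphi_v)$ are $O(\sqrt\varepsilon)$. Let $\psi$ rest at $x_-$ until time $L+1$, move linearly to $\varphi_{-v}$ in unit time, and then follow $\varphi|_{[-v,v]}$. Its action is at most $e+C\varepsilon$.

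A diffusion with drift $\dot\psi$ stays within $\varepsilon^{1/3}$ of $\psi$ with probability at least $\frac12$. Apply Lemma 1.1 to this event with $D=\sqrt{2e}+C\varepsilon^{1/3}\sqrt L$. Then apply Lemma 1.6(b) with $\delta=2\varepsilon^{1/3}$. We obtain
$$\mathbb P(L<\zeta\le3L)\ge\exp\big(-e/\varepsilon-C\varepsilon^{-2/3}\sqrt L\big).$$
Summing (2.4) proves (2.8).

In both cases $\theta=O(\eta g^s)$, while $g^s\le L\exp(-(e-\vartheta)/\varepsilon)$ by Step 2 of Lemma 2.3. Thus (2.5) and (2.6) give $\mathbb E^s_x\tau=(1+O(\eta))\varepsilon/g^s$. This proves the first two assertions. The third follows because $\lambda_\varepsilon$ does not depend on $r$ or $\gamma$, so $\vartheta$ and $\gamma$ can be taken arbitrarily small.

Finally, after centering, the frozen drifts at $s$ and $s'$ differ by $O(|s-s'|)$. Lemma 1.1, applied to $F$ with $D=C\sqrt L|s-s'|$, gives (2.7). ∎

### 2.3. Removing the time dependence

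It remains to compare $g$ with $g^s$. By (2.3), Lemma 1.1 applies with $D=CL^{3/2}/T$. In Case I, $D/\varepsilon=O(\eta)$, so $g=(1+O(\eta))g^s$. Together with Lemma 2.3 and Proposition 2.4, this proves Theorem 2.1(a).

*Proof of Theorem 2.1(b).* The same comparison and (2.8) show that both $g$ and $g^s$ are at least $\exp(-(e+\varepsilon^{1/4})/\varepsilon)$. In particular, $\theta=O(\eta g)$.

Let $Q$ be either the frozen or the moving law on $[-L,L]$, started at $x_-$ and conditioned on $F$. Its Föllmer drift satisfies
$$E_Q\|p\|^2\le2e+2\varepsilon^{1/4}.$$
Let $G$ be the event that $F^\circ$ occurs, $Y$ stays in $B_R(0)$, and $\sqrt\varepsilon\sup|\widetilde W|\le\varepsilon^{1/3}$. Lemma 2.2(b) and the Gaussian tail bound give $Q(G^c)\le\varepsilon$.

On $G$, let $\bar\tau$ be the first hit of the target after time $\varepsilon$. Define $\varphi=Y-\sqrt\varepsilon\,\widetilde W$ on $[-L,\bar\tau]$. Extend it by $x_-$ to the left and by the frozen flow to the right. This path satisfies the hypotheses of Lemma 1.7. Let $q$ be its frozen control and $e+\xi$ its action, and set $q=0$ and $\xi=0$ off $G$.

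Put $p^G=p\,\mathbf 1_G\mathbf 1_{[-L,\bar\tau]}$. By (2.3),
$$\|q-p^G\|\le C\sqrt L\,(\varepsilon^{1/3}+L/T)\le\varepsilon^{1/4}.$$
Since $\|q\|^2\ge2e$ on $G$, we get $E_Q\|p^G\|^2\ge2e-C\varepsilon^{1/4}$. Also $\|p\|^2=\|p^G\|^2+\|p-p^G\|^2$. Comparison with the upper bound on $E_Q\|p\|^2$ gives

$$E_Q\|p-q\|^2+E_Q\xi\le C\varepsilon^{1/4}.\tag{2.9}$$

Lemma 1.7 now yields $E_Q\int_{|u|\ge v}|p|^2\le C(\mathrm e^{-cv}+\varepsilon^{1/4})$. Apply Cauchy–Schwarz on unit intervals. Since $L^2\varepsilon^{1/8}\to0$,

$$E_Q\int_{|u|\ge v}(1+|u|)\,|p_u|\,du\le C\mathrm e^{-cv}+o(1).\tag{2.10}$$

Use (1.2) in both directions. It shows that $\varepsilon\log(g/g^s)$ lies, up to $O(L^3/T^2)=o(1/T)$, between the two values of

$$E_Q\int_{-L}^L\langle\beta(u,Y_u)-b(s,Y_u),p_u\rangle\,du\tag{2.11}$$

corresponding to the two choices of $Q$. By (2.3) and (2.10), both values are $O(1/T)$. Hence $\log(g/g^s)=O(1/(\varepsilon T))$, which proves (b). ∎

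### 2.4. The first nonadiabatic correction

*Proof of Theorem 2.1(c).* Let $\varepsilon\to0$ and $s\to s_0$. Consider any sequence of the paths $\varphi$ constructed above for which $\xi\to0$. Along a subsequence, the controls converge weakly in $L^2$ and the paths converge locally uniformly. The limit has action at most $e(s_0)$ at phase $s_0$.

By (1.5) and the openness of $\mathcal A_-$, the limit tends to $x_-(s_0)$ at $-\infty$ and approaches $A_+(s_0)$ at $+\infty$. By (1.3), its action is therefore at least $e(s_0)$. The definition of $F$ gives the required normalization at time 0. So the limit is the instanton $\varphi^*$, with control $q^*$. The norms of the controls converge, and hence the controls converge strongly. Passing to the limit in (1.5) shows that $q^*$ has exponentially decaying $L^2$ tails, so (2.1) converges.

By (2.9), $(\varphi,q)\to(\varphi^*,q^*)$ in $Q$-probability for both choices of $Q$. The curve $x_-$ is $C^1$, and locally uniformly,
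$$T\big(\beta(u,y)-b(s,y)\big)\longrightarrow u\big(\partial_sb+D_xb\,\dot x_-\big)(s_0,y)-\dot x_-(s_0).$$
In (2.11), replace $p$ by $q$ using (2.9), and control large $|u|$ by (2.10). On the support of $q$ we have $|Y-\varphi|\le\varepsilon^{1/3}$. Thus $T$ times (2.11) converges to
$$\Gamma(s_0)+\Big\langle\dot x_-(s_0),\int_{\mathbb R}\big(u\,(D_xb)^{\mathsf T}q_u^*-q_u^*\big)du\Big\rangle.$$

The instanton minimizes the action under compactly supported variations. Its Euler–Lagrange equation is $\dot q^*=-(D_xb)^{\mathsf T}q^*$. The last integrand is therefore $-\frac d{du}(uq_u^*)$, and its integral vanishes.

We have shown that $\varepsilon T\log(g/g^s)\to\Gamma(s_0)$ whenever $\varepsilon\to0$ and $s\to s_0$. This implies both the continuity of $\Gamma$ and uniform convergence. ∎

## 3. Stochastic resonance

Put
$$\Lambda(t)=\int_0^t\lambda_\varepsilon(u/T)\,du.$$
Let $\hat\tau$ be the first jump time of the two-state chain with the frozen rates, so that $\mathbb P(\hat\tau>t)=\mathrm e^{-\Lambda(t)}$. Throughout this section $x\in B_-(0)$, with $r$ sufficiently small.

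### 3.1. Transition windows

Let $a_\mu=\inf\{s\ge0:e(s)\le\mu\}$ and $\alpha_\mu=\inf\{s\ge0:e(s)<\mu\}$.

**Theorem 3.1.** *Let Assumption 1.2 hold and fix $\mu_0,s_0>0$. Uniformly in $T\ge\mathrm e^{\mu_0/\varepsilon}$ and $s_0T\le t'<t''$,*
$$\mathbb P_x(\tau\notin[t',t''])=\big(1+O(\mathrm e^{-c/\varepsilon})\big)\,\mathbb P(\hat\tau\notin[t',t'']).$$
*In particular, if $T=\mathrm e^{\mu/\varepsilon}$, $\min e<\mu<e(0)$ and $0<h<a_\mu$, then*

$$\mathbb P_x\big(\tau\notin[(a_\mu-h)T,(\alpha_\mu+h)T]\big)=\big(1+O(\mathrm e^{-c/\varepsilon})\big)\,T\int_0^{a_\mu-h}\lambda_\varepsilon(s)\,ds.\tag{3.1}$$

*Proof.* Let $t\ge s_0T$. By (2.7), $\lambda_\varepsilon(u/T)$ varies by a factor $1+O(\eta)$ on time intervals of length $L^2$. Removing an interval of length $O(L)$ from $[0,t]$ therefore changes $\Lambda(t)$ by a factor $1+O(\eta)$.

Proposition 2.4 gives $\Lambda(t)\ge\exp((\mu_0-e(0)-o(1))/\varepsilon)$. Hence (2.5) implies $\mathbb P_x(\zeta\le L)=O(\eta)\min(1,\Lambda(t))$. Theorem 2.1(a), (2.5) and (2.6) now yield

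$$\mathbb P_x(\tau>t)=\exp\big(-(1+O(\eta))\Lambda(t)\big)+O(\mathrm e^{-M/\varepsilon}).\tag{3.2}$$

It follows that $\mathbb P_x(\tau<t')=(1+O(\eta))(1-\mathrm e^{-\Lambda(t')})$. Distinguishing whether $\Lambda(t'')\le M/\varepsilon$, we also get
$$\mathbb P_x(\tau>t'')=(1+O(\eta/\varepsilon))\,\mathrm e^{-\Lambda(t'')}+O(\mathrm e^{-M/(2\varepsilon)}).$$
For large $M$, the last remainder is exponentially smaller than $1-\mathrm e^{-\Lambda(t')}$. This proves the first assertion.

In (3.1), $\Lambda((a_\mu-h)T)$ is exponentially small and $\Lambda((\alpha_\mu+h)T)$ is exponentially large, by Proposition 2.4. ∎

The exponential rate of (3.1) is $\mu-\min_{[0,a_\mu-h]}e$. Under the hypotheses of [11], this reduces to (0.2).

The theorem applies to both wells. Let $\mathcal M$ be the quality measure of [11], the smaller of the two probabilities of a transition within the prescribed window. Let $\mathcal N$ be the same measure for the chain with the frozen rates. For small $\varrho=r$,
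$$1-\mathcal M=\big(1+O(\mathrm e^{-c/\varepsilon})\big)(1-\mathcal N).$$
Thus the robustness under model reduction, established in [11] on the logarithmic scale, holds with an exponentially small relative error.

### 3.2. The adiabatic threshold

**Theorem 3.2.** *Let Assumptions 1.2 and 1.4 hold, let $T\ge\varepsilon^{-2/3}$, and fix $N\ge2$.*

*(a) We have*
$$\sup_{t\ge0}\big|\mathbb P_x(\tau>t)-\mathrm e^{-\Lambda(t)}\big|=O\Big(\frac1{\varepsilon T}+\varepsilon^N\Big).$$
*If $\varepsilon T\to\infty$, then $\mathbb E_x\tau\sim\mathbb E\hat\tau$. If in addition $T\bar\lambda\to0$, then $\bar\lambda\,\mathbb E_x\tau\to1$, and $\bar\lambda\tau$ converges in law to a standard exponential variable.*

*(b) Suppose that the instanton is unique at every phase, and that $e$ has a single minimizer $s_*$ per period. For $T\le\varepsilon^{-N}$,*

$$\log\big(\bar\lambda\,\mathbb E_x\tau\big)=-\frac{\Gamma(s_*)+o(1)}{\varepsilon T}.\tag{3.3}$$

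*Proof.* By (2.7), on a time interval of length $\varepsilon$ the rate varies by a factor $\exp(o(1/(\varepsilon T))+O(\eta))$. Also, $L_1\max\lambda_\varepsilon$ and $\mathbb P_x(\zeta\le L)$ are exponentially small.

(a) Put $\delta=1/(\varepsilon T)+\eta$. We may assume that $\delta$ is small. Theorem 2.1(b), (2.5) and (2.6) give, for all $t\ge0$,
$$\mathbb P_x(\tau>t)=(1+O(\eta))\exp\big(-(1+O(\delta))\Lambda(t)\big)+O(\mathrm e^{-M/\varepsilon}).$$
This proves the uniform bound.

For the mean, suppose first that $T\ge\varepsilon^{-3}$. Then $\delta=O(\varepsilon^2)$. By (1.4), only times with $\Lambda(t)\le M/\varepsilon$ matter in the integral, and for these $\delta\Lambda(t)\to0$. Hence $\mathbb E_x\tau\sim\mathbb E\hat\tau$.

Suppose next that $T\bar\lambda\to0$, which includes the range $T\le\varepsilon^{-3}$. Then $|\Lambda(t)-\bar\lambda t|\le T\bar\lambda\to0$. This gives the remaining assertions.

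(b) Here $\eta=o(1/(\varepsilon T))$. By Theorem 2.1(c), the coefficients $w_j$ in (2.6), summed over any one period, equal
$$T\,\mathrm e^{o(1/(\varepsilon T))}\int_0^1\lambda_\varepsilon(s)\,\mathrm e^{\Gamma(s)/(\varepsilon T)}\,ds.$$
This quantity is exponentially small, so
$$\frac1{\mathbb E_x\tau}=\mathrm e^{o(1/(\varepsilon T))}\int_0^1\lambda_\varepsilon(s)\,\mathrm e^{\Gamma(s)/(\varepsilon T)}\,ds.$$
Phases outside any fixed neighborhood of $s_*$ contribute an exponentially small fraction of the integral, because $1/(\varepsilon T)=o(1/\varepsilon)$. The continuity of $\Gamma$ gives (3.3). ∎

### 3.3. Gradient drifts

Let $b=-\nabla U$, with $U\in C^3$ and (1.1) in force. Suppose that each $U(s,\cdot)$ has exactly three critical points, all nondegenerate: minima $x_\pm(s)$ and a saddle $z(s)$ of index one. Let $-\omega(s)$ be the negative eigenvalue of the Hessian at the saddle. The separatrix is the stable manifold of $z(s)$, so Assumptions 1.2 and 1.4 hold by Remark 1.5.

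**Proposition 3.3.** *We have $e(s)=2(U(s,z)-U(s,x_-))$, and the instanton is unique. Uniformly in $s$,*

$$\lambda_\varepsilon(s)\sim K(s)\exp(-e(s)/\varepsilon),\qquad K(s)=\frac{\omega(s)}{2\pi}\sqrt{\frac{\det\nabla^2U(s,x_-)}{|\det\nabla^2U(s,z)|}}.\tag{3.4}$$

*At a minimizer $s_*$ of $e$,*

$$\Gamma(s_*)=2\int_{\mathbb R}\big[\partial_sU(s_*,\varphi_u)-\partial_sU(s_*,x_-)\big]du.\tag{3.5}$$

*Proof.* We have
$$\tfrac12|\dot\varphi+\nabla U|^2=\tfrac12|\dot\varphi-\nabla U|^2+2\tfrac d{du}U(\varphi).$$
On $\chi$, the potential has its unique minimum at $z$. So the only optimal path is the time reversal of the unstable branch of $z$ in $A_-$, and its control is $2\dot\varphi$. It crosses $\partial B$ once when $r$ is small. Integration by parts in (2.1) gives (3.5), since $e'(s_*)=0$ means $\partial_sU(s_*,z)=\partial_sU(s_*,x_-)$.

For fixed $s$, (3.4) is the Eyring–Kramers law. We check its uniformity. By Proposition 2.4, we may take $\varrho$ small and make $U$ quadratic and independent of $s$ outside a large ball, since these changes affect $g^s$ only negligibly.

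Let $H$ be the probability of hitting $B_-$ before $B_+$. Let $\mathrm{cap}$ be the minimum of $\frac\varepsilon2\int|\nabla f|^2\mathrm e^{-2U/\varepsilon}$ over functions $f$ equal to 1 on $B_-$ and to 0 on $B_+$. For a fixed double-well potential, [5, Section 2 and Theorem 3.1] gives a probability measure $\nu$ on $\partial B_-$ such that
$$\mathbb E_\nu\tau=\frac1{\mathrm{cap}}\int H\,\mathrm e^{-2U/\varepsilon},\qquad\mathrm{cap}\sim\frac\omega{2\pi}\,\frac{(\pi\varepsilon)^{d/2}\,\mathrm e^{-2U(z)/\varepsilon}}{\sqrt{|\det\nabla^2U(z)|}}.$$
By Proposition 2.4, $\mathbb E_\nu\tau\sim1/\lambda_\varepsilon(s)$ uniformly.

On compact subsets of $A_+\cap\{U<U(z)\}$, the argument of Lemma 1.3(b) gives
$$H(y)\le\exp\big(-2(U(z)-U(y)-o(1))/\varepsilon\big).$$
The integral is therefore dominated by $B_-$, and Laplace's method evaluates it uniformly in $s$.

For the capacity, translate so that $z(s)=0$ and $U(s,0)=0$. Given $\delta>0$, for $s$ near $s_0$ the potential lies between the two fixed double-well potentials $U(s_0,y)\pm\delta|y|^2$. The balls also lie between fixed balls. Capacity is monotone in the weight and in the two sets. Apply the quoted asymptotics to the fixed potentials, let $\delta\to0$, and use compactness in $s_0$. This proves (3.4). ∎

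Laplace's method now makes Section 3.1 explicit. Let $T=\mathrm e^{\mu/\varepsilon}$ with $\min e<\mu<e(0)$, and write $a=a_\mu$. If $e'(a)<0$, then for small fixed $h>0$,
$$\mathbb P_x\big(\tau\notin[(a-h)T,(a+h)T]\big)\sim\frac{\varepsilon K(a-h)}{|e'(a-h)|}\exp\frac{\mu-e(a-h)}\varepsilon.$$

Similarly, $\Lambda(sT)\sim\varepsilon K(a)|e'(a)|^{-1}\exp((\mu-e(s))/\varepsilon)$ as $s\to a$ and $\varepsilon\to0$. By (3.2), for every $y\in\mathbb R$,
$$\mathbb P_x\left(\frac{|e'(a)|}\varepsilon\Big(\frac\tau T-a\Big)-\log\frac{|e'(a)|}{\varepsilon K(a)}>y\right)\longrightarrow\exp(-\mathrm e^y).$$
The transition is thus delayed beyond $aT$ by a time of order $\varepsilon|\log\varepsilon|T$, with Gumbel fluctuations of order $\varepsilon T$.

**Example 3.4.** Let $d=1$, and let $\psi\ge0$ be a nonzero smooth function with compact support in $(-1,0)$. For small $k>0$, put
$$U(s,x)=(2-\cos2\pi s)\Big(\frac{x^4}4-\frac{x^2}2\Big)+k\sin(2\pi s)\,\psi(x).$$
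The critical points are $-1,0,1$ at every phase, and $e(s)=1-\frac12\cos2\pi s$. Thus $s_*=0$, and (3.5) gives
$$\Gamma(0)=4\pi k\int_{-1}^0\frac{\psi(x)}{x^3-x}\,dx>0.$$
If $\varepsilon T\to w\in(0,\infty)$, then Theorem 3.2(b) gives
$$\bar\lambda\,\mathbb E_x\tau\longrightarrow\mathrm e^{-\Gamma(0)/w}<1.$$
Hence neither the condition $\varepsilon T\to\infty$ nor the error order $1/(\varepsilon T)$ can be improved, even for a one-dimensional gradient drift with fixed equilibria.

## References

[1] Aleksian, A. and Villeneuve, S. (2025). Freidlin–Wentzell type exit-time estimates for time-inhomogeneous diffusions and their applications. arXiv:2501.11797.

[2] Berglund, N. (2021). An Eyring–Kramers law for slowly oscillating bistable diffusions. *Probab. Math. Phys.* **2**. arXiv:2007.08443.

[3] Berglund, N. and Gentz, B. (2014). On the noise-induced passage through an unstable periodic orbit II: General case. *SIAM J. Math. Anal.* **46** 310–352.

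[4] Bouchet, F. and Reygner, J. (2016). Generalisation of the Eyring–Kramers transition rate formula to irreversible diffusion processes. *Ann. Henri Poincaré* **17** 3499–3532.

[5] Bovier, A., Eckhoff, M., Gayrard, V. and Klein, M. (2004). Metastability in reversible diffusion processes I. Sharp asymptotics for capacities and exit times. *J. Eur. Math. Soc.* **6** 399–424.

[6] Day, M. V. (1983). On the exponential exit law in the small parameter exit problem. *Stochastics* **8** 297–323.

[7] E, W. and Vanden-Eijnden, E. (2006). Towards a theory of transition paths. *J. Stat. Phys.* **123** 503–523.

[8] Freidlin, M. I. (2000). Quasi-deterministic approximation, metastability and stochastic resonance. *Phys. D* **137** 333–352.

[9] Freidlin, M. I. and Wentzell, A. D. (1998). *Random Perturbations of Dynamical Systems*, 2nd ed. Springer, New York.

[10] Herrmann, S. and Imkeller, P. (2005). The exit problem for diffusions with time-periodic drift and stochastic resonance. *Ann. Appl. Probab.* **15** 39–68.

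[11] Herrmann, S., Imkeller, P. and Peithmann, D. (2006). Transition times and stochastic resonance for multidimensional diffusions with time periodic drift: A large deviations approach. *Ann. Appl. Probab.* **16** 1851–1892.

[12] Lehec, J. (2013). Representation formula for the entropy and functional inequalities. *Ann. Inst. Henri Poincaré Probab. Stat.* **49** 885–899. arXiv:1006.3028.

[13] Lehmann, J., Reimann, P. and Hänggi, P. (2003). Activated escape over oscillating barriers: The case of many dimensions. *Phys. Status Solidi B* **237** 53–71.

[14] Martinelli, F., Olivieri, E. and Scoppola, E. (1989). Small random perturbations of finite- and infinite-dimensional dynamical systems: Unpredictability of exit times. *J. Stat. Phys.* **55** 477–504.

[15] Smelyanskiy, V. N., Dykman, M. I. and Golding, B. (1999). Time oscillations of escape rates in periodically driven systems. *Phys. Rev. Lett.* **82** 3193–3197.

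[16] Talkner, P. and Łuczka, J. (2004). Rate description of Fokker–Planck processes with time-dependent parameters. *Phys. Rev. E* **69** 046109.
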